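\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\half}{\tfrac12}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}

\title{The doubling archimedean zeta integrals for all irreducible representations of $\Sp(2n,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

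\begin{document}
\begin{abstract}
For every irreducible admissible representation of $\Sp(2n,\R)$, every integer weight and every complex $s$, we evaluate the doubling zeta integral on the $K$-types of least degree as a product of gamma functions. This extends Z.~Liu's formula for holomorphic discrete series at critical points, and gives explicit test vectors for the standard $L$-factor.
\end{abstract}
\maketitle
\tableofcontents

The doubling method \cite{Gar,PSR} expresses the standard $L$-functions of $\Sp(2n)$ through local zeta integrals
\[
Z(F,v^\vee,v)=\int_{\Sp(2n,\R)}F\big(S^{-1}\iota(g,1)\big)\,\langle g\cdot v^\vee,v\rangle\,dg ,
\]
written here at a real place. The vector $v$ lies in an irreducible representation $\Pi$, the vector $v^\vee$ in its contragredient, and $F$ in a degenerate principal series of $\Sp(4n,\R)$. The functional equation \cite{LR} and the greatest common divisor \cite{Yam} of these integrals are known for all $\Pi$. Arithmetic applications also need their values on specific data.

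Such values have been found in two situations. The first is that of a one-dimensional $K$-type. It includes holomorphic discrete series of scalar weight \cite{Sh,BS}, the eigenvalues of the Berezin transform \cite{UU,Zh}, and the computation of Pitale--Saha--Schmidt \cite{PSS}. The second is that of holomorphic discrete series of vector weight $t=(t_1,\dots,t_n)$. Here Liu \cite{Liu} evaluated the integral attached to a weight $k$ with $n+1\le k\le t_n$, at the point $s=k-n-\half$. Ibukiyama \cite{Ib} obtained exact pullback formulas for vector valued holomorphic forms in classical terms, and Eischen--Liu \cite{EL} treated holomorphic discrete series of unitary groups.

In this paper we remove the restrictions on $\Pi$, on $k$ and on $s$ from Liu's theorem. For $k\in\Z$ and a representation $\tau$ of $K=\mathrm U(n)$ of highest weight $(\tau_1,\dots,\tau_n)$, put
\[
\deg_k\tau=\sum_j|\tau_j-k|,\qquad d_k=d_k(\Pi)=\min\{\deg_k\tau:\ \tau\text{ occurs in }\Pi\}.
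\]
This is Howe's degree \cite{Ho}. Write the Langlands standard $L$-factor as $L(s,\Pi\times\sgn^k)=\prod_{j=1}^{2n+1}\Gamma_\R(s+a_j)$, and set
\[
w_k=\sum_ja_j,\qquad N_k=d_k+\tfrac12(k^2-w_k).
\]
The integer $w_k$ depends only on $\Pi$ and the parity of $k$. With $\rho=n+\half$, define
\[
b_k(s)=\Gamma_\R(s+\rho)\prod_{j=1}^n\Gamma_\R(2s+2j-1)\prod_{j=1}^{|k|}\frac{\Gamma_\R(s+\rho+j)}{\Gamma_\R(s+\rho+1-j)} .
\]
Let $f_k(s)$ be the section of scalar weight $k$. In \S\ref{sec:sections} we obtain from it a section $f_{k,\tau}(s)$ by a differential operator of order $\deg_k\tau$. For $\tau=t$ and $k\le t_n$ this is Liu's operator.

\begin{thm}[proved in \S\ref{sec:final}]\label{thm:main}
Let $\Pi$ be an irreducible admissible representation of $\Sp(2n,\R)$, and let $k\in\Z$.
\begin{enumerate}
\item The minimum of $N_j$ over $j\equiv k \pmod 2$ is $0$.
\item Let $j_0,j_1,\dots,j_h=k$ be an arithmetic progression of difference $2$ or $-2$ with $N_{j_0}=0$. Then the numbers $m_a=\half(N_{j_a}-N_{j_{a-1}})$ are integers. If $v\in\Pi$ is a highest weight vector of a $K$-type $\tau$ with $\deg_k\tau=d_k$, then for all $v^\vee$, as meromorphic functions of $s\in\C$,
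\[
Z\big(f_{k,\tau}(s),v^\vee,v\big)=\frac{\langle v^\vee,v\rangle}{(2i)^{d_k}\dim\tau}\cdot\frac{L(s+\half,\Pi\times\sgn^k)}{b_k(s)}\prod_{a=1}^h\frac{\Gamma_\C(s+\half+m_a)}{\Gamma_\C(s+\half-m_a)} .
\]
The last product is an even polynomial of degree $N_k$.
\item Suppose $\langle v^\vee,v\rangle\neq0$. For every $\cU$ in the enveloping algebra of $\Sp(4n,\R)$ and all $K$-finite $v_1^\vee,v_1$, the integral $Z(\cU f_k(s),v_1^\vee,v_1)$ is the integral in (2) times a polynomial in $s$.
\end{enumerate}
\end{thm}

We assume no unitarity, and no multiplicity one. A $K$-type of least degree can indeed occur more than once \cite[\S5]{GW}. For the polynomials in (3) we have no product formula in general, but Remark~\ref{rmk:all} gives a finite formula for each of them.

Taking $k=j_0$ shows that every $L$-factor is attained by one explicit integral, and gives a formula for the exponent $w_k$. The model for this statement is Humphries' archimedean newform theory for $\GL(n)$ \cite{Hum}.

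\begin{coro}\label{cor:test}
For every $\Pi$ and each $\varepsilon\in\{0,1\}$ we have $w_\varepsilon=\min_{k\equiv\varepsilon\,(2)}(k^2+2d_k)$. The minimum is attained at some $k$ with $|k|\le n+1$, for which a lowest $K$-type $\tau$ in Vogan's sense has degree $d_k$. For this pair,
\[
b_k(s)\,Z\big(f_{k,\tau}(s),v^\vee,v\big)=\frac{\langle v^\vee,v\rangle}{(2i)^{d_k}\dim\tau}\,L(s+\half,\Pi\times\sgn^\varepsilon).
\]
\end{coro}

In \S\ref{sec:ds} we write the formula out for all discrete series and recover Liu's theorem. For holomorphic discrete series we also evaluate the integral in closed form on \emph{every} $K$-finite section.

We close the introduction with an outline of the proof. In contrast with \cite{Liu}, it uses neither the Weil representation nor formal degrees. The functional equation and Liouville's theorem show that $b_k(s)Z/L(s+\half)$ is a polynomial, and Laplace's method gives its leading term. On the $K$-types of least degree this polynomial is a matrix. An argument inspired by Howe's use of joint harmonics \cite{Ho} shows that it is a scalar $p_k(s)$ of degree $N_k$. Vogan's description of lowest $K$-types produces a weight with $p_k=1$.

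It remains to compare $p_k$ with $p_{k+2}$. A minor of raising operators applied to $f_k$ is proportional to the complementary minor of lowering operators applied to $f_{k+2}$. Using the invariant theory of $\GL(n)$, we find a minor, of a size determined by $d_{k+2}-d_k$, which yields a nonzero constant multiple of $p_k$. A comparison of degrees then gives $p_{k+2}/p_k$.

\medskip
\noindent\textbf{Notation.}
We follow the normalizations of \cite{Liu}. Let $G=\Sp(2n,\R)$ and $H=\Sp(4n,\R)$, with complexified Lie algebras $\fg,\fh$, and let $U_m(\cdot)$ be the standard filtration of the enveloping algebra. Put
\[
\iota\left(\begin{pmatrix}a&b\\c&d\end{pmatrix},\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}\right)=\begin{pmatrix}a&&b&\\&a'&&b'\\c&&d&\\&c'&&d'\end{pmatrix},\qquad
S=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&1&1&0\\1&0&0&1\end{pmatrix}.
\]
The maximal compact subgroups $K\subset G$ and $K_H\subset H$ are identified with $\mathrm U(n)$ and $\mathrm U(2n)$ by $\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)\mapsto a+ib$. The Haar measure on $G$ combines the probability measure on $K$ with $\det(y)^{-n-1}\prod_{i\le j}dx_{ij}\,dy_{ij}$ on the Siegel upper half space. All vectors are $K$-finite. We write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$, and $\epsilon(m)\in\{0,1\}$ is the parity of $m$. For a partition $\nu$, put $[x]_\nu=\prod_i\prod_{j=0}^{\nu_i-1}(x-i+1+2j)$.

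\section{Reducing to a polynomial}

\subsection{The archimedean sections}\label{sec:sections}
Let $I(s,k)$ be the representation of $H$ obtained by normalized induction from the character $\sgn(\det)^k|\det|^s$ of the Siegel parabolic. It depends only on $s$ and the parity of $k$. For $h=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in H$, put
\[
j(h)=Ci+D,\qquad W(h)=-i\,j(h)^{-1}\overline{j(h)},\qquad f_k(s)(h)=\det j(h)^{-k}\,|\det j(h)|^{k-s-\rho}.
\]
The section $f_k(s)$ spans the $K_H$-type $\det^k$ of $I(s,k)$. The matrix $W$ is symmetric and unitary. We write $W^+=W$ and $W^-=\overline W=W^{-1}$.

For a symmetric $2n\times2n$ matrix $X$, let $\mu^+(X)=\mathfrak c\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)\mathfrak c^{-1}$, where $\mathfrak c=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$. Set $\mu^+_{ij}=\mu^+(E_{ij}+E_{ji})$, and let $\mu^-_{ij}\in\fh$ be its complex conjugate. Under $K_H$ these elements span $\mathrm{Sym}^2\C^{2n}$ and its dual. We split the matrices $\mu^\pm=(\mu^\pm_{ij})$ into $n\times n$ blocks:
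\[
\mu^\pm=\begin{pmatrix}\mu_1^\pm&\mu_0^\pm\\{}^t\mu_0^\pm&\mu_2^\pm\end{pmatrix}.
\]
The entries of $\mu_1^\pm$ and $\mu_2^\pm$ lie in the first and second copies of $\fg$, respectively. In evaluating a polynomial at $(\mu^+,\mu^-)$ we fix any order of the factors. The order will not affect our results.

Let $\tau^+$ and $\tau^-$ be the partitions with parts $\tau^+_j=\max(\tau_j-k,0)$ and $\tau^-_j=\max(k-\tau_{n+1-j},0)$. Let $\det_j$ and $\det'_j$ be the upper left and lower right $j\times j$ minors. With $\tau^\pm_{n+1}=0$, define
\[
\fQ_{k,\tau}(x,y)=\prod_{j=1}^n{\det}_j(x)^{\tau^+_j-\tau^+_{j+1}}\,{\det}'_j(y)^{\tau^-_j-\tau^-_{j+1}},\qquad
f_{k,\tau}(s)=\fQ_{k,\tau}\Big(\frac{\mu_0^+}{4\pi i},\frac{\mu_0^-}{4\pi i}\Big)f_k(s).
\]

Since $\sqrt2\,(C\ D)\,\mathfrak c=(i\overline{j}\ \ j)$, right translation by $\exp\mu^+(X)$ fixes $\overline j$ and replaces $j$ by $j(1-WX)$. Hence, as Taylor series in $X$,
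\[
f_k(s)\big(h\exp\mu^+(X)\big)=\det(1-W(h)X)^{-(s+\rho+k)/2}f_k(s)(h).
\]
In particular $\mu^\pm_{ij}f_k=(s+\rho\pm k)W^\pm_{ij}f_k$. Moreover $\fh$ preserves the polynomials in the entries of $W^\pm$. So for $\Phi$ homogeneous of degree $m$,
\begin{equation}\label{eq:symbol}
\Phi(\mu^+,\mu^-)f_k(s)=\big(s^m\Phi(W^+,W^-)+\text{lower powers of }s\big)f_k(s),
\end{equation}
where all coefficients are bounded functions on $H$.

The polynomials on symmetric $2n\times2n$ matrices decompose as $\bigoplus_\nu\mathcal P_\nu$, with $\mathcal P_\nu$ irreducible of highest weight $2\nu$. The binomial expansion of $\det(1-WX)^{-\alpha}$ in \cite[Theorem 3.8]{FK} gives
\begin{equation}\label{eq:FK}
\Phi(\mu^\pm)f_k(s)=[s+\rho\pm k]_\nu\,\Phi(W^\pm)f_k(s),\qquad\Phi\in\mathcal P_\nu .
\end{equation}
The space $\mathcal P_{(1^P)}$ is spanned by the $P\times P$ minors. For $0\le P\le2n$, put
\[
A_P(s)=\prod_{i=0}^{P-1}(s+\rho+k-i),\qquad B_P(s)=\prod_{i=0}^{2n-P-1}(s+\rho-k-2-i).
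\]
We have $\det(W)f_k=\pm f_{k+2}$. Jacobi's identity for complementary minors and \eqref{eq:FK} therefore give, for index sets $I,J$ of size $P$,
\begin{equation}\label{eq:minor}
B_P(s)\det(\mu^+_{I,J})f_k(s)=\pm A_P(s)\det(\mu^-_{I^c,J^c})f_{k+2}(s).
\end{equation}

Next we restrict to $G$. Write $F^\flat(g)=F(S^{-1}\iota(g,1))$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let $\Delta(g)=\det\frac{a+d+i(c-b)}2$. Then $\det j(S^{-1}\iota(g,1))=2^n\Delta(g)$. If $g\in K\,\mathrm{diag}(e^{r},e^{-r})K$ with $r\in\R^n$, then $|\Delta(g)|=\prod_j\cosh r_j$. For $u\in K$,
\begin{equation}\label{eq:onK}
f_k(s)^\flat(u)=2^{-n(s+\rho)}\det(u)^k,\qquad W^\flat(u)=\begin{pmatrix}0&{}^tu\\u&0\end{pmatrix}.
\end{equation}
Hua's integral \cite[Theorem 2.3.1]{Hua}, transported by the Cayley transform, reads
\begin{equation}\label{eq:Hua}
\int_G|\Delta(g)|^{-x}dg=2^n(4\pi)^{n(n+1)/2}\prod_{1\le i\le j\le n}(x-i-j)^{-1},\qquad\operatorname{Re}x>2n.
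\end{equation}

We regard the zeta integral as an operator $Z(F)=\int_GF^\flat(g)\Pi(g^{-1})\,dg$, so that $Z(F,v^\vee,v)=\langle v^\vee,Z(F)v\rangle$. It converges for large $\operatorname{Re}s$, and lies in $\Pi\otimes\Pi^\vee$ if $F$ is $K_H$-finite. Let $g\mapsto g^\vartheta$ be conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The function $F(S^{-1}\iota(\cdot,\cdot))$ is left invariant under the pairs $(g,g^\vartheta)$, so
\begin{equation}\label{eq:equiv}
Z\big(\iota(g_1,g_2)F\big)=\Pi(g_1)\,Z(F)\,\Pi(g_2^\vartheta)^{-1}.
\end{equation}
For $u\in K$ we have $(u^\vartheta)^{-1}={}^tu$. Thus, if $F$ has type $\tau\boxtimes\tau'$ under $K\times K$, then $Z(F)$ factors through the $\tau'$-isotypic part of $\Pi$ and has image in the $\tau$-isotypic part.

Finally, for a polynomial $\Phi$ in two symmetric matrices, put
\[
J(\Phi)=\int_K\Phi\big(W^\flat(u),\overline{W^\flat(u)}\big)\det(u)^k\,\Pi(u)^{-1}du .
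\]
We view $\fQ_{k,\tau}$ as a polynomial in the upper right blocks. The function $\fQ_{k,\tau}({}^tu,{}^t\bar u)\det(u)^k$ is the matrix coefficient of the highest weight vector of $\tau$. By Schur orthogonality, a highest weight vector $v$ of type $\tau$ satisfies
\begin{equation}\label{eq:Schur}
J(\fQ_{k,\tau})v=v/\dim\tau .
\end{equation}

\subsection{Basics on the gamma factors}\label{sec:gamma}
By the Langlands classification, in the form of \cite[\S3.1]{Paul}, $\Pi$ is the Langlands quotient of a representation induced from a Levi subgroup $\Sp(2n_0,\R)\times\GL(2,\R)^{n_2}\times\GL(1,\R)^{n_1}$. The inducing data are:
\begin{itemize}
\item a discrete series or limit of discrete series with Harish-Chandra parameter $(l_1,\dots,l_{n_0})$;
\item relative discrete series or limits of $\GL(2,\R)$, with discrete parameters $\kappa_j\in\Z_{\ge0}$ and continuous parameters $\nu_j\in\C$;
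\item characters $\sgn^{e_j}|\cdot|^{\nu'_j}$.
\end{itemize}
In these terms,
\begin{equation}\label{eq:L}
L(s,\Pi\times\sgn^k)=\Gamma_\R(s+\epsilon(n_0+k))\prod_j\Gamma_\C(s+|l_j|)\prod_{j,\pm}\Gamma_\C\Big(s+\frac{\kappa_j\pm\nu_j}2\Big)\prod_{j,\pm}\Gamma_\R\big(s\pm\nu_j'+\epsilon(e_j+k)\big).
\end{equation}
We abbreviate this to $L(s)$. It follows that
\begin{equation}\label{eq:w}
w_k=\epsilon(n_0+k)+\sum_j(2|l_j|+1)+\sum_j(2\kappa_j+2)+2\,\#\{j:e_j\not\equiv k\bmod2\}.
\end{equation}
So $w_k\equiv k\pmod2$, and $w_k$ does not depend on the continuous parameters.

For $m\in\Z$ and $0\le P\le2n$, put
\[
R_m(s)=\frac{\Gamma_\C(s+\half+m)}{\Gamma_\C(s+\half-m)},\qquad
\cG_P(s,k)=\prod_{i=0}^{P-1}\Gamma_\R(s+\rho+k-i)\prod_{i=0}^{2n-P-1}\Gamma_\R(s+\rho-k-i).
\]
Then $R_{-m}=R_m^{-1}$, and $R_m=\prod_{j=1}^m(s^2-(j-\half)^2)/(2\pi)^2$ for $m\ge0$. For all $k\in\Z$ we have $b_{k+1}/b_k=\Gamma_\R(s+\rho+k+1)/\Gamma_\R(s+\rho-k)$. This gives
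\begin{equation}\label{eq:bratio}
\frac{b_{k+2}B_P}{b_kA_P}=(2\pi)^{2n-2P}R_{n+k+1-P}.
\end{equation}
Together with $\Gamma_\R(2x)=2^{x-1}\Gamma_\C(x)$, it also gives
\begin{equation}\label{eq:bsmall}
b_{k_0+\theta}(s)=2^{ns+\frac{n^2}2-n}\,\Gamma_\R(s+\half+\theta)\,\cG_{n+k_0}(s,k_0+\theta),\qquad |k_0|\le n,\quad\theta\in\{0,1\}.
\end{equation}

The function $b_k$ is holomorphic on $\operatorname{Re}s>-\half$. It equals $2^{ns+n^2/2-n}$ times a product of factors $\Gamma_\R(s+\half+j)^{\pm1}$. Counted with signs, there are $2n+1$ such factors, and the shifts $j$ add up to $n^2+n+k^2$. By Stirling's formula, $2^{-ns}b_k(s)/L(s+\half)$ has polynomial growth on $\operatorname{Re}s\ge0$. For large real $s$, let $\Omega(s)=\int_G|f_k(s)^\flat|\,dg$. Stirling's formula and \eqref{eq:Hua} give
\begin{equation}\label{eq:Stirling}
\frac{b_k(s)\,\Omega(s)}{L(s+\half)}\sim\Big(\frac s{2\pi}\Big)^{(k^2-w_k)/2},\qquad s\to+\infty .
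\end{equation}

We use the following theorem of Lapid and Rallis. Factors independent of $\Pi$ have been absorbed into $M(s)$, so the normalization of the intertwining operator will play no role.

\begin{thm}[{\cite[Theorems 3 and 4]{LR}}]\label{thm:LR}
The integrals $Z(\cU f_k(s))$, for $\cU\in U(\fh)$, continue meromorphically to $\C$. There is a meromorphic family of intertwining operators $M(s):I(s,k)\to I(-s,k)$, depending only on $n$ and the parity of $k$, with the following property. For each irreducible $\Pi$ there is a constant $c\ne0$ such that
\[
Z(M(s)F)=c\,\frac{L(\half-s)}{L(\half+s)}\,Z(F).
\]
\end{thm}

\subsection{The normalized integral is a polynomial}
For $\cU\in U(\fh)$, set $E_\cU(s)=b_k(s)Z(\cU f_k(s))/L(s+\half)$.

\begin{prop}\label{prop:poly}
The function $E_\cU(s)$ is a polynomial with coefficients in $\Pi\otimes\Pi^\vee$. If $\cU=\Phi(\mu^+,\mu^-)$ with $\Phi$ homogeneous of degree $m$, then
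\begin{equation}\label{eq:lead}
E_\cU(s)=s^m\Big(\frac s{2\pi}\Big)^{(k^2-w_k)/2}\big(J(\Phi)+o(1)\big),\qquad s\to+\infty.
\end{equation}
\end{prop}

\begin{proof}
As $s\to+\infty$, the probability measures $|f_k(s)^\flat|\,dg/\Omega(s)$ concentrate on $K$, and matrix coefficients grow at most exponentially in $r$. So \eqref{eq:lead} follows from \eqref{eq:symbol}, \eqref{eq:onK} and \eqref{eq:Stirling}. We prove polynomiality in three steps. By the Poincar\'e--Birkhoff--Witt theorem, we may take $\cU=\Phi(\mu^+,\mu^-)$.

{\em Step 1}: $E_\cU(-s)$ is a nonzero constant times $E_\cU(s)$.

The $K_H$-type $\det^k$ occurs once, so $M(s)f_k(s)=\lambda_k(s)f_k(-s)$ for a scalar function $\lambda_k$. Theorem~\ref{thm:LR} becomes
\[
\Lambda_k(s)E_\cU(-s)=cE_\cU(s),\qquad\Lambda_k(s)=\lambda_k(s)b_k(s)/b_k(-s).
\]
The function $\Lambda_k$ does not depend on $\Pi$ or $\cU$. Applying $M(s)$ to \eqref{eq:minor} with $P=2n$ gives $\lambda_{k+2}(s)A_{2n}(s)=\lambda_k(s)A_{2n}(-s)$. By \eqref{eq:bratio}, the function $b_{k+2}/(b_kA_{2n})$ is even. Hence $\Lambda_{k+2}=\Lambda_k$, and it suffices to show that $\Lambda_k$ is constant for $k=n$ and $k=n+1$.

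For these $k$, take $\Pi$ to be the holomorphic (limit of) discrete series of scalar weight $k$. For its lowest weight vector, $\langle v^\vee,\Pi(g^{-1})v\rangle=\overline{\Delta(g)}^{\,-k}$. By \eqref{eq:Hua}, the integral $Z(f_k(s),v^\vee,v)$ is a nonzero constant times
\[
2^{-ns}\prod_{i\le j}(s+\rho+k-i-j)^{-1}=\text{const}\cdot2^{-ns}\,\frac{\prod_{j=1}^n\Gamma_\C(s+\half+k-j)}{\cG_{2n}(s,k)}.
\]
Here $l_j=k-j$. By \eqref{eq:L}, and \eqref{eq:bsmall} with $k_0=n$, the function $\langle v^\vee,E_1(s)v\rangle$ is a nonzero constant. Therefore $\Lambda_k$ is a nonzero constant.

{\em Step 2}: tempered $\Pi$.

On the chamber $r_1\ge\dots\ge r_n\ge0$, Harish-Chandra's estimate bounds a matrix coefficient times the Haar density by a polynomial in $r$ times $\exp\sum_j(n+1-j)r_j$. So the integral converges absolutely for $\operatorname{Re}s>-\half$. By \eqref{eq:symbol}, we have $2^{ns}Z(\cU f_k(s))=O((1+|s|)^m)$ on $\operatorname{Re}s\ge0$. Thus $E_\cU$ is holomorphic on $\operatorname{Re}s>-\half$, and has polynomial growth on $\operatorname{Re}s\ge0$. By Step 1 it is entire of polynomial growth, hence a polynomial. By \eqref{eq:lead}, its degree is at most $N=m+\half(k^2-w_k)$.

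{\em Step 3}: general $\Pi$.

A matrix coefficient of $\Pi$ is one of the induced representation of \S\ref{sec:gamma}. Realize that representation in the compact picture, fix the two vectors, and let the continuous parameters $\nu=(\nu_j,\nu'_j)$ vary. Using \eqref{eq:L} for $L$, we obtain a function $E(s,\nu)$ that is holomorphic on a convex domain $\operatorname{Re}s>C(1+|\operatorname{Re}\nu|)$.

For imaginary $\nu$, the induced representation is a finite sum of irreducible tempered representations, each with $L$-factor \eqref{eq:L}. Step 2 gives $\partial_s^{\max(N+1,0)}E=0$ for these $\nu$, with $N$ independent of $\nu$. By the identity theorem, the same holds for all $\nu$.
\end{proof}

\subsection{The $K$-types of least degree}\label{sec:least}
Fix $k$ and write $d=d_k$. Let $\Pi_d$ be the sum of the isotypic components of $\Pi$ of degree $d$. It is finite dimensional, and we denote the projection onto it by $\mathbf e$.

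Let $V=\C^n$ and $T^{a,b}=\det^k\otimes V^{\otimes a}\otimes V^{*\otimes b}$. Let $V_\nu$ be the irreducible representation of highest weight $\nu$. We use two classical facts about mixed tensors (see \cite{GoW}).
\begin{itemize}
\item[(T1)] The $K$-types of $\det^k\otimes V_\nu\otimes V_{\nu'}^*$ satisfy $\tau^+\subset\nu$ and $\tau^-\subset\nu'$. A $K$-type with equality in both occurs exactly once. In particular, the $K$-types of $T^{a,b}$ have degree at most $a+b$, and each $\tau$ occurs in $T^{|\tau^+|,|\tau^-|}$.
\item[(T2)] The $K$-maps between the spaces $T^{a,b}$ are spanned by compositions of permutations, contractions, and insertions of the invariant vector of $V\otimes V^*$. Consequently, the $K$-types of degree less than $a+b$ in $T^{a,b}$ lie in the span of the images of the insertions.
\end{itemize}

\begin{lem}\label{lem:least}
\begin{enumerate}
\item There is $\zeta(s)\in\End_K(\Pi_d)$ such that $Z(\Phi(\mu^+,\mu^-)f_k(s))=J(\Phi)\zeta(s)\mathbf e$ for all $\Phi$ homogeneous of degree $d$.
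\item For $\cU\in U_m(\fh)$, the operator $Z(\cU f_k(s))\mathbf e$ is a finite $\C[s]$-linear combination of operators $\Pi(D)J(\Phi)\zeta(s)\mathbf e$, with $D\in U_{m-d}(\fg)$ and $\Phi$ homogeneous of degree $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $U_m(\fh)f_k$ is spanned by the sections $M_1M_2M_0f_k$ of total degree at most $m$, where $M_i$ is a monomial in the entries of $\mu_i^\pm$. By \eqref{eq:equiv}, $Z(M_1M_2M_0f_k)$ is $Z(M_0f_k)$ composed with $\Pi(M_1)$ on the left and with an element of $\Pi(U(\fg))$ on the right. Under each copy of $K$, the section $M_0f_k$ lies in a quotient of a sum of spaces $T^{a,b}$ with $a+b=\deg M_0$. So (T1) gives
\begin{equation}\label{eq:vanish}
Z(M_1M_2M_0f_k)=0\quad\text{if }\deg M_0<d.
\end{equation}

(1) By \eqref{eq:vanish}, the order of the factors is irrelevant in degree $d$, and monomials involving $\mu_1^\pm$ or $\mu_2^\pm$ contribute zero. By \eqref{eq:onK}, such monomials also contribute zero to $J$.

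By the Cauchy formula, the polynomials of degree $d$ in $\mu_0^\pm$, twisted by $\det^k\boxtimes\det^k$, form the $K\times K$-module
\[
\bigoplus_{|\nu|+|\nu'|=d}({\det}^k\otimes V_\nu\otimes V_{\nu'}^*)\boxtimes({\det}^k\otimes V_\nu\otimes V_{\nu'}^*).
\]
By (T1), its only constituents that can map nontrivially to $\Pi\otimes\Pi^\vee$ are the $\tau\boxtimes\tau$ with $\deg_k\tau=d$, and each of these occurs once. If $\tau$ occurs in $\Pi$, then $J$ is nonzero on $\tau\boxtimes\tau$, by \eqref{eq:Schur}. By Schur's lemma, every equivariant map $\tau\boxtimes\tau\to\Pi\otimes\Pi^\vee$ is $J$ composed with a $K$-endomorphism of the $\tau$-isotypic part. This proves (1).

(2) Let $\cM_m=\C[s]\,U_m(\fh)f_k(s)$. The sections $\sum_{l=1}^{2n}\mu^+_{il}\mu^-_{lj}f_k$ span a quotient of the $K_H$-module $\det^k\otimes(1\oplus\mathrm{Ad})$, where $\mathrm{Ad}$ is the representation on traceless matrices. As $\mathrm{Ad}$ has no $\mathrm O(2n)$-fixed vector, $\det^k\otimes\mathrm{Ad}$ does not occur in $I(s,k)$. These sections therefore lie in $\cM_0$. So $\cM_m/\cM_{m-1}$ is a quotient of the space of commutative polynomials of degree $m$ in $\mu^\pm$ over $\C[s]$, modulo the relations
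\begin{equation}\label{eq:rel}
\sum_{l>n}\mu^+_{il}\mu^-_{lj}=-\sum_{l\le n}\mu^+_{il}\mu^-_{lj}.
\end{equation}

We argue by induction on $m$. The operator $Z(F)\mathbf e$ depends only on the components of $F$ that have degree $d$ for the second copy of $K$. Grade the polynomials by the number $2\deg M_2+\deg M_0$ of indices larger than $n$. The second copy of $K$ acts on exactly these indices.

Suppose that their number exceeds $d$. By (T2), a component of degree $d$ is then a sum of terms divisible by the left side of \eqref{eq:rel}. Applying \eqref{eq:rel} lowers the number by two. Repeating this, we reduce modulo $\cM_{m-1}$ to monomials with $2\deg M_2+\deg M_0\le d$. By \eqref{eq:vanish}, only those with $M_2=1$ and $\deg M_0=d$ contribute, and (1) applies to them.
\end{proof}

\begin{prop}\label{prop:scalar}
We have $N_k\ge0$. There is a polynomial $p_k(s)$ with leading term $(s/2\pi)^{N_k}$ such that $\zeta(s)$ is the scalar
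\[
z_k(s)=(2\pi)^{d_k}\,p_k(s)\,L(s+\half)/b_k(s).
\]
For every $\cU\in U(\fh)$, the quotient $Z(\cU f_k(s))/z_k(s)$ is a polynomial.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:poly}, the matrix entries of all the $E_\cU(s)$ generate an ideal of $\C[s]$. It is nonzero by \eqref{eq:lead} and \eqref{eq:Schur}. Let $p(s)$ be a generator, and put
\[
\zeta^0(s)=\frac{b_k(s)\,\zeta(s)}{L(s+\half)\,p(s)}.
\]
Apply Lemma~\ref{lem:least}(1) to the polynomials $\fQ_{k,\tau}$ and to highest weight vectors in $\Pi_d$. This shows that $\zeta^0$ is a polynomial. By \eqref{eq:lead}, it also shows that
\begin{equation}\label{eq:zeta0}
\zeta^0(s)=c\,s^{N_k-\deg p}\,(\mathrm{id}+o(1)),\qquad c\neq0 .
\end{equation}

Fix $s_0\in\C$. The values $(E_\cU/p)(s_0)$, for $\cU\in U(\fh)$, form a subspace of $\Pi\otimes\Pi^\vee$. It is nonzero by the choice of $p$, and stable under $\fg\times\fg$ by \eqref{eq:equiv}. As $\Pi\otimes\Pi^\vee$ is irreducible, this subspace contains $\mathbf e$. Lemma~\ref{lem:least}(2) then gives $\mathbf e=D\,\zeta^0(s_0)\,\mathbf e$ for some linear map $D$. Thus $\zeta^0(s_0)$ is invertible.

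So the polynomial $\det\zeta^0$ has no zeros, and is constant. By \eqref{eq:zeta0}, this forces $\deg p=N_k$, and then $\zeta^0=c\cdot\mathrm{id}$. We take $p_k$ to be a suitable multiple of $p$. Its leading term is given by \eqref{eq:lead}.
\end{proof}

\section{Computing the polynomial}

\subsection{A weight at which $p_k$ is constant}
We recall the lowest $K$-types of Vogan \cite{Vo}, in the explicit form of \cite[Proposition 6]{Paul} (restated in \cite[Proposition A.1]{Fan}).

Consider the list of $n$ numbers formed by the $l_j$, the $\pm\kappa_j/2$, and $n_1$ zeros. Let $\alpha_1>\alpha_2>\cdots>0$ be the nonzero absolute values in it. Suppose that $\alpha_i$ occurs $u_i$ times, $-\alpha_i$ occurs $r_i$ times, and $0$ occurs $n'$ times. Then $y_i=u_i-r_i$ lies in $\{0,\pm1\}$, and $y_i=0$ unless $\alpha_i\in\Z$. Put
\[
k_0=\sum_iy_i,\qquad C_i=\sum_{j<i}y_j+\frac{y_i}2,\qquad z=\#\{j:l_j=0\},\qquad z'=\#\{j:\kappa_j=0\},
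\]
\[
h=\#\{j:e_j\not\equiv k_0\bmod2\}+z'+\Big\lfloor\frac{z+1}2\Big\rfloor .
\]
The cited result says that $\Pi$ has a lowest $K$-type $\tau$ whose highest weight has the following entries:
\begin{itemize}
\item $\alpha_i+\half+C_i+\delta_i$, taken $u_i$ times, and $-\alpha_i-\half+C_i+\delta_i$, taken $r_i$ times;
\item $k_0+\eta$, taken $h$ times, and $k_0$, taken $n'-h$ times.
\end{itemize}
Here $\eta$ is a sign, and $\delta_i\in\{0,\pm\half\}$ makes the entries integral. In particular, $\delta_i=0$ if $y_i\ne0$.

\begin{prop}\label{prop:base}
For $k\in\{k_0,k_0+\eta\}$ we have $\deg_k\tau=d_k$ and $N_k=0$. Hence $p_k=1$.
\end{prop}

\begin{proof}
The first kind of entry exceeds $k_0$ by
\[
\alpha_i+\delta_i+\tfrac12(1-y_i)-\sum_{j>i}y_j .
\]
We have $\delta_i+\half(1-y_i)\ge0$. Also $|\sum_{j>i}y_j|<\alpha_i$, because $y_j\neq0$ requires $\alpha_j$ to be an integer. So these entries are at least $k_0+1$. In the same way, the entries $-\alpha_i-\half+C_i+\delta_i$ are at most $k_0-1$.

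Put $\Sigma=\sum_i(u_i+r_i)(2\alpha_i+1)$. We have $\sum_iy_iC_i=k_0^2/2$ and $\sum_iy_i\delta_i=0$. So for $|k-k_0|\le1$, the entries involving the $\alpha_i$ contribute $\half\Sigma+\half k_0^2-kk_0$ to $\deg_k\tau$. Therefore
\[
k^2+2\deg_k\tau=\begin{cases}\Sigma+2h,&k=k_0,\\ \Sigma+1+2(n'-h),&k=k_0+\eta.\end{cases}
\]
On the other hand, $n_0\equiv k_0+z\pmod 2$, so \eqref{eq:w} reads
\[
w_k=\Sigma+z+2z'+\epsilon(z+k-k_0)+2\,\#\{j:e_j\not\equiv k\bmod2\}.
\]
Since $n'=z+2z'+n_1$ and $2\lfloor\frac{z+1}2\rfloor=z+\epsilon(z)$, we get $k^2+2\deg_k\tau=w_k$ in both cases. Thus $N_k=d_k-\deg_k\tau\le0$. Proposition~\ref{prop:scalar} forces equality.
\end{proof}

\subsection{Tensors with two alternating columns}
We return to arbitrary $k$, and write $d=d_k$. Put
\[
Y_m=U_m(\fg)\Pi_d\big/U_{m-1}(\fg)\Pi_d,\qquad Y=\bigoplus_{m\ge0}Y_m .
\]
As $\Pi$ is irreducible, $Y\cong\Pi$ as $K$-modules. We have $Y_0=\Pi_d$, and all $K$-types of $Y_m$ with $m>0$ have degree greater than $d$. Let $X^\pm$ be the matrices with entries in $\fg$ that correspond to $\mu_1^\pm$. Their entries act on $Y$ by \emph{commuting} operators of degree one, and generate $Y$ from $Y_0$.

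A \emph{tensor in $Y_m$} is a $K$-map $T^{a,b}\to Y_m$. We write it in components, with $a$ indices of type $+$ and $b$ indices of type $-$. Both indices of $X^\pm_{ij}$ have type $\pm$, and a contraction pairs indices of opposite types. By (T1):
\begin{equation}\label{eq:few}
\parbox{0.85\textwidth}{a tensor in $Y_0$ with fewer than $d$ indices is zero, and a tensor in $Y_m$, $m>0$, with at most $d$ indices is zero.}
\end{equation}
We write $\Alt$ for antisymmetrization, normalized to be a projection.

\begin{lem}\label{lem:columns}
There are integers $r,a_1,a_2\ge0$ with
\[
r+a_1+a_2\ \ge\ n+\tfrac12(d_k-d_{k+2}),
\]
and a tensor $\varphi$ in $Y_0$ with $d$ indices, such that the tensor
\[
\Theta=\Alt_i\Alt_j\Big(X^+_{i_1j_1}\cdots X^+_{i_rj_r}\ \varphi_{i_{r+1}\cdots i_{r+a_1}\,j_{r+1}\cdots j_{r+a_2}\,*}\Big)
\]
in $Y_r$ is nonzero. Here all the $i$'s and $j$'s have type $+$, and $*$ denotes the remaining indices of $\varphi$.
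\end{lem}

\begin{proof}
Let $\tau$ be a $K$-type of $\Pi$ with $\deg_{k+2}\tau=d_{k+2}$. The parity of $\deg_k\tau$ is fixed by the central character of $\Pi$, so $\deg_k\tau=d+2e$ with $e\in\Z_{\ge0}$. Let $\ell_1,\ell_2$ be the lengths of the first two columns of $\tau^+$, that is, the numbers of entries $\tau_j\ge k+1$ and $\tau_j\ge k+2$. Comparing entries one at a time gives $\deg_{k+2}\tau=\deg_k\tau+2n-2(\ell_1+\ell_2)$. Hence
\begin{equation}\label{eq:count}
\ell_1+\ell_2-e=n+\tfrac12(d_k-d_{k+2}).
\end{equation}
The representation $V_{\tau^+}$ is a quotient of the tensor product of the exterior powers given by its columns. So some $Y_m$ contains a nonzero tensor $\psi$ with $d+2e$ indices that is alternating in each of two disjoint sets $S_1,S_2$ of indices of type $+$, of sizes $\ell_1,\ell_2$.

{\em Step 1}: the shape of $\psi$.

By complete reducibility and (T2), $\psi$ is a linear combination of terms of the following kind. Each is obtained by contraction from a product of $m$ factors $X^\pm$, some Kronecker deltas, and a tensor $\varphi$ in $Y_0$ with $d$ indices. Since the factors commute, we may apply any of them to $\varphi$ first. By \eqref{eq:few}, a term therefore vanishes in each of these cases:
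\begin{itemize}
\item two indices of $\varphi$ are contracted with each other;
\item an index of $\varphi$ is contracted with an index of some $X^\pm$;
\item some of the factors $X^\pm$ are contracted into a closed loop.
\end{itemize}
Each remaining term is a product of $\varphi$ with $e$ \emph{chains}, with no further contractions. A chain is an entry of one of the matrices $X^\pm(X^\mp X^\pm)^q$ or $(X^-X^+)^q$, with $q\ge0$.

Choose such a term $\psi'$ with $\Alt_{S_1}\Alt_{S_2}\psi'\ne0$. The matrices $X^+(X^-X^+)^q$ are symmetric, so no chain has both ends in $S_1$ or both ends in $S_2$. Let $r$ be the number of chains joining $S_1$ to $S_2$. Let $a_1$ and $a_2$ be the numbers of indices of $\varphi$ in $S_1$ and $S_2$. Each of the other $e-r$ chains has at most one end in $S_1\cup S_2$. Hence
\[
\ell_1+\ell_2\le a_1+a_2+2r+(e-r).
\]
By \eqref{eq:count}, this is the required inequality.

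{\em Step 2}: $\Theta\neq0$ for these $r,a_1,a_2,\varphi$.

Write the $h$-th joining chain as $X^+(X^-X^+)^{q_h}$, with its first index in $S_1$. Number these chains so that $q_h>0$ exactly when $h\le r_0$. We apply three operations to $\Theta$:
\begin{itemize}
\item for each $h\le r_0$, contract $j_h$ with the first index of $(X^-X^+)^{q_h}$;
\item multiply by the other $e-r$ chains of $\psi'$;
\item label the free indices as in $\psi'$, and apply $\Alt_{S_1}\Alt_{S_2}$.
\end{itemize}
Expand $\Alt_j$ as a signed average over permutations. The identity permutation contributes $\Alt_{S_1}\Alt_{S_2}\psi'$.

If a permutation places one of $j_1,\dots,j_{r_0}$ on $\varphi$, then an index of $\varphi$ is contracted with an $X^-$, and the contribution is zero.

Otherwise $j_1,\dots,j_{r_0}$ all stand on factors $X^+$. After $\Alt_i$, the expression is alternating in the second indices of these $r$ commuting factors. So we may return $j_1,\dots,j_{r_0}$ to their original places, at the cost of the corresponding sign. What remains is a signed permutation of free indices in $S_2$, and $\Alt_{S_2}$ absorbs it. The contribution is again $\Alt_{S_1}\Alt_{S_2}\psi'$.

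The result of the three operations is thus a positive multiple of $\Alt_{S_1}\Alt_{S_2}\psi'$. Hence $\Theta\ne0$.
\end{proof}

\subsection{Passing from $k$ to $k+2$}
\begin{prop}\label{prop:step}
The number $P=n+\half(d_k-d_{k+2})$ is an integer between $0$ and $2n$. With $m=\half(N_{k+2}-N_k)=n+k+1-P$, we have
\[
z_{k+2}=z_k\,B_P/A_P,\qquad p_{k+2}=p_k\,R_m .
\]
\end{prop}

\begin{proof}
Take $r,a_1,a_2,\varphi$ as in Lemma~\ref{lem:columns}, and put $P'=r+a_1+a_2$, so that $P'\ge P$. The tensors in $Y_0$ are spanned by the $K$-averages of rank one maps $T^{a,b}\to\Pi_d$. By \eqref{eq:onK}, these averages are the tensors
\[
\varphi_{c_1\cdots c_d}=J\Big(\prod_{h=1}^d\mu^{\pm}_{c_h,\,n+x_h}\Big)v .
\]
Here $v\in\Pi_d$ and $x_1,\dots,x_d\in\{1,\dots,n\}$ are fixed, the $h$-th sign is the type of $c_h$, and the monomial is read as a commutative polynomial. As $\Theta$ is linear in $\varphi$, we may assume that $\varphi$ has this form.

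Fix values of the indices for which the component of $\Theta$ is nonzero. Consider the minor of $\mu^+$ of size $P'$ with rows and columns
\begin{align*}
I_0&=(i_1,\dots,i_{r+a_1},\ n+x_{a_1+1},\dots,n+x_{a_1+a_2}),\\
J_0&=(j_1,\dots,j_{r+a_2},\ n+x_1,\dots,n+x_{a_1}).
\end{align*}
Modulo the entries of $\mu_2^+$, its lower right block is zero. Laplace expansion then shows that $\det(\mu^+_{I_0,J_0})$ is a nonzero constant times
\[
\Alt_i\Alt_j\Big(\prod_{h=1}^r\mu^+_{i_hj_h}\prod_{h=1}^{a_1}\mu^+_{i_{r+h},\,n+x_h}\prod_{h=1}^{a_2}\mu^+_{j_{r+h},\,n+x_{a_1+h}}\Big).
\]
This is nonzero because $\Theta$ is. So neither $I_0$ nor $J_0$ has a repetition, and $P'\le2n$.

Let $M'=\prod_{h>a_1+a_2}\mu^\pm_{c_h,\,n+x_h}$ be the monomial belonging to the indices $*$, and put
\[
F=M'\det(\mu^+_{I_0,J_0})f_k(s)\in U_{d+r}(\fh)f_k(s).
\]
Choose $v^\vee\in\Pi^\vee$ that vanishes on $U_{r-1}(\fg)\Pi_d$ but not on the chosen component of $\Theta$. We write $F$ as a sum of sections $M_1M_2M_0f_k$, and compute $Z(F,v^\vee,v)$ term by term.
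\begin{itemize}
\item Terms of order less than $d+r$ contribute zero, by Lemma~\ref{lem:least}(2) and the choice of $v^\vee$.
\item Terms of order $d+r$ that involve $\mu_2^+$ have $\deg M_0\le d-2$. They contribute zero, by \eqref{eq:vanish}.
\item The other terms contribute a nonzero constant times $z_k(s)\langle v^\vee,\Theta\rangle$, by \eqref{eq:equiv}, Lemma~\ref{lem:least}(1) and Proposition~\ref{prop:scalar}.
\end{itemize}
Hence $Z(F,v^\vee,v)=c\,z_k(s)$ for a constant $c\ne0$.

By \eqref{eq:minor}, the section $(B_{P'}/A_{P'})F$ lies in $U(\fh)f_{k+2}(s)$. Proposition~\ref{prop:scalar}, applied to $k+2$, shows that
\[
\frac{z_kB_{P'}}{z_{k+2}A_{P'}}=(2\pi)^{2(P-P')}\,\frac{p_k}{p_{k+2}}\,R_{n+k+1-P'}
\]
is a polynomial. The equality here is \eqref{eq:bratio}. The right side is asymptotic to $s^{2(P-P')}$, and $P-P'\le0$. Therefore $P'=P$, and the polynomial equals $1$.
\end{proof}

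\subsection{The archimedean zeta integral}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:test}]
Part (1) follows from Propositions~\ref{prop:scalar} and \ref{prop:base}, since $k_0$ and $k_0+\eta$ have opposite parities.

If $N_{j_0}=0$, then $p_{j_0}=1$. Proposition~\ref{prop:step} and the relation $R_{-m}=R_m^{-1}$ give $m_a\in\Z$ and $p_k=\prod_aR_{m_a}$. This is a polynomial of degree $N_k$, and it is even because each $R_m$ is. By Lemma~\ref{lem:least}(1), Proposition~\ref{prop:scalar} and \eqref{eq:Schur},
\begin{equation}\label{eq:value}
Z\big(f_{k,\tau}(s),v^\vee,v\big)=(4\pi i)^{-d_k}\,z_k(s)\,\langle v^\vee,v\rangle/\dim\tau .
\end{equation}
This is (2). Part (3) is the last assertion of Proposition~\ref{prop:scalar}. The corollary is the case $k\in\{k_0,k_0+\eta\}$ of Proposition~\ref{prop:base}, where $|k_0|\le n$.
\end{proof}

\begin{rmk}\label{rmk:all}
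The polynomials in Theorem~\ref{thm:main}(3) can be computed in finite terms. Let $\cU\in U_m(\fh)$. For real $s$, write the integrand of $Z(\cU f_k(s),v_1^\vee,v_1)$ as $\Psi(s,g)\,|f_k(s)^\flat(g)|$. Then $\Psi$ is a polynomial in $s$ of degree at most $m$. Its average over $K\times K$ has a Taylor series $\sum_\nu a_\nu(s)C_\nu(x)$ in the variables $x_j=\tanh^2r_j$, where $C_\nu$ is the zonal polynomial with $C_\nu(1,\dots,1)=1$.

Under the measure $|f_k(s)^\flat|\,dg/\Omega(s)$, the $x_j$ have density proportional to $\prod_{i<j}|x_i-x_j|\prod_j(1-x_j)^{(s+\rho)/2-n-1}$. So the mean of $C_\nu$ is $[n+1]_\nu/[s+\rho]_\nu$, by \cite[Theorem 7.2.10]{Mu}. The Taylor remainder beyond degree $m-d_k$ contributes $O(s^{d_k-1}\Omega(s))$, while $z_k(s)\sim s^{d_k}\Omega(s)$. Thus $Z/z_k$ is the unique polynomial that differs by $o(1)$, as $s\to+\infty$, from
\[
\frac{\Omega(s)}{z_k(s)}\sum_{|\nu|\le m-d_k}a_\nu(s)\,\frac{[n+1]_\nu}{[s+\rho]_\nu}.
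\]
By \eqref{eq:FK}, every $K_H$-finite section with restriction to $K_H$ independent of $s$ is a $\C(s)$-linear combination of sections $\cU f_k(s)$. So this covers all $K$-finite data.
\end{rmk}

\subsection{The discrete series}\label{sec:ds}
\begin{coro}\label{cor:ds}
Let $\Pi$ be a discrete series with Harish-Chandra parameter $l_1>\dots>l_p>0>l_{p+1}>\dots>l_n$ and lowest $K$-type $t$. Let $v$ be its highest weight vector, and suppose $\langle v^\vee,v\rangle=1$. Let $t_{p+1}\le k\le t_p$, where $t_0=+\infty$ and $t_{n+1}=-\infty$. Then
\[
Z\big(f_{k,t}(s),v^\vee,v\big)=\frac{2^{-ns-\frac{n^2}2+n}}{(2i)^{\deg_kt}\dim t}\cdot\frac{\prod_{j=1}^n\Gamma_\C(s+\half+|l_j|)}{\prod_{j=0}^{2p-1}\Gamma_\R(s+\rho+k-j)\prod_{j=0}^{2n-2p-1}\Gamma_\R(s+\rho-k-j)} .
\]
\end{coro}

\begin{proof}
Let $\sigma=(1,\dots,1,-1,\dots,-1)$, with $p$ entries equal to $1$. Every $K$-type $\tau$ of $\Pi$ is $t$ plus a sum of roots that are positive on $l$ \cite[Theorem 9.20]{Kn}. These roots pair nonnegatively with $\sigma$. So for $t_{p+1}\le j\le t_p$,
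\[
\deg_j\tau\ \ge\ \sum_i\sigma_i(\tau_i-j)\ \ge\ \sum_i\sigma_i(t_i-j)=\deg_jt .
\]
In this range, therefore, $d_j=\deg_jt$ is linear in $j$ with slope $n-2p$, and Proposition~\ref{prop:step} applies with $P=2p$. Since
\[
\cG_P(s,k+2)/\cG_P(s,k)=(2\pi)^{2n-2P}A_P/B_P,
\]
the function $(2\pi)^{-d_j}z_j(s)\,\cG_{2p}(s,j)$ depends only on the parity of $j$ in this range.

Here $k_0=2p-n$ and $n'=0$, so Proposition~\ref{prop:base} holds with either sign $\eta$. Its proof shows that $k_0$ and $k_0+1$ lie in the range. At these two weights, \eqref{eq:L} and \eqref{eq:bsmall} show that the function equals $2^{-ns-n^2/2+n}\prod_j\Gamma_\C(s+\half+|l_j|)$. Now use \eqref{eq:value}.
\end{proof}

Take $p=n$, so that $l_j=t_j-j$, and let $n+1\le k\le t_n$ and $s=k-n-\half$. Put $\Gamma_{2n}(k)=\pi^{n(2n-1)/2}\prod_{j=0}^{2n-1}\Gamma(k-\frac j2)$. The formula becomes
\[
\frac{i^{-\sum t_j+nk}\;2^{-2\sum t_j-nk+2n^2+3n}\;\pi^{-\sum t_j+nk+\frac{3n^2+n}2}}{\Gamma_{2n}(k)\,\dim t}\prod_{j=1}^n\Gamma(t_j-j+k-n).
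\]
This is the main theorem of \cite{Liu}, except that the arXiv version of April 2019 has $2n^2+2n$ in place of $2n^2+3n$. The factor $2^n$ is independent of $k$ and $t$, and amounts to a rescaling of the Haar measure. For the stated measure, the case $n=1$, $t=k$ confirms our exponent: the integral is then $2^{-k}\int_G|\Delta|^{-2k}dg=2^{2-k}\pi/(k-1)$.

For holomorphic discrete series we can treat all sections at once.

\begin{coro}
Let $\Pi$ be the holomorphic discrete series of weight $t$. Let $v$ and $v^\vee$ lie in the lowest $K$-types of $\Pi$ and $\Pi^\vee$. If $F\in I(s,\varepsilon)$ belongs to the $K_H$-type $\lambda=(\lambda_1,\dots,\lambda_{2n})$, then
\[
Z(F,v^\vee,v)=2^{n(n+3)/2}\,\frac{\prod_{j=1}^n\Gamma_\C(s+\half+t_j-j)}{\prod_{j=1}^{2n}\Gamma_\R(s+\rho+1+\lambda_j-j)}\int_KF^\flat(u)\,\langle u\cdot v^\vee,v\rangle\,du .
\]
\end{coro}

\begin{proof}
Choose $k\equiv\varepsilon\pmod2$ with $k\le\min(\lambda_{2n},t_n)$. The $K_H$-types of $I(s,\varepsilon)$ occur once and have all entries congruent to $\varepsilon$. So $\lambda=k+2\nu$ for a partition $\nu$, and $F=\Phi(W)f_k(s)$ with $\Phi\in\mathcal P_\nu$.

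The action of the center of $K_H$ shows that both sides vanish unless $|\nu|=\deg_kt=d_k$. In that case, \eqref{eq:FK}, Lemma~\ref{lem:least}(1) and Proposition~\ref{prop:scalar} give
\[
Z(F)=z_k(s)\,J(\Phi)/[s+\rho+k]_\nu .
\]
By \eqref{eq:onK}, the integral over $K$ equals $2^{-n(s+\rho)}\langle v^\vee,J(\Phi)v\rangle$. It remains to insert the value of $z_k$ from the proof of Corollary~\ref{cor:ds}, and to use $\Gamma_\R(x+2)=x\,\Gamma_\R(x)/2\pi$.
\end{proof}

\end{document}
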